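\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\title{A short route to loose Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The framework theorem of Lang and Sanhueza-Matamala asserts that, when $k-\ell$ does not divide $k$, robust conditions on connectivity, space and consistency force a Hamilton $\ell$-cycle in a $k$-uniform hypergraph.
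We give a short proof for $\ell<k/2$ and show that the assertion is false for every admissible $\ell>k/2$.
For all $\ell$, the same proof gives a Hamilton cycle under an additional covering condition, which holds in their applications to minimum degree thresholds.
Without this condition, it gives a cycle that misses only a bounded number of vertices.
The only external tool is Erd\H{o}s's theorem on complete partite subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns Hamilton $\ell$-cycles in dense $k$-uniform hypergraphs when $k-\ell$ does not divide~$k$.
The main theorem of Lang and Sanhueza-Matamala~\cite[Theorem~2.4]{LS25} asserts that such a cycle exists as soon as almost all small induced subgraphs are suitably connected and have a perfect fractional cycle tiling.
Their argument builds on the blow-up covers developed in~\cite{LS24a}.

We give a shorter and self-contained argument, and we correct the statement.
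\emph{As printed, the theorem is true for $\ell<k/2$ and false for $\ell>k/2$}, so it cannot be proved in its full stated range.
The obstruction is a single vertex through which no cycle can pass.

\subsection*{Background}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices.
It is an \emph{$\ell$-cycle} if its vertices can be arranged around a circle so that the edges are the intervals of length $k$ starting at every $(k-\ell)$th vertex, with consecutive edges sharing exactly $\ell$ vertices.
An $\ell$-cycle in a $k$-graph $G$ is \emph{Hamilton} if it is spanning.
The \emph{minimum $d$-degree} of $G$ is the least number of edges through a set of $d$ vertices.

Suppose that $k-\ell\nmid k$.
The minimum $(k-1)$-degree that forces a Hamilton $\ell$-cycle was found asymptotically by K\"uhn, Mycroft and Osthus~\cite{KMO10}.
For $(k-2)$-degrees, this was done by Bu\ss, H\`an and Schacht~\cite{BHS13} when $k=3$, by Bastos, Mota, Schacht, Schnitzer and Schulenburg~\cite{BMSSS17} when $\ell<k/2$, and in~\cite{LS25} for the remaining $\ell$.
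The first three of these results rely on absorption.
The last one belongs to a line of work started by Lang~\cite{Lan23}, in which the host is covered with complete blow-ups of small hypergraphs~\cite{ILMPS24,LS24a,LS24b,LR25}.
More recently, Sun~\cite{Sun26} used absorption to find colour-biased Hamilton $\ell$-cycles under minimum $d$-degree conditions with $d\geq\ell$.

\subsection*{Outcomes}

Under the hypotheses of~\cite[Theorem~2.4]{LS25}, we establish the following.
\begin{itemize}
\item If $\ell<k/2$, there is a Hamilton $\ell$-cycle, exactly as claimed there (Theorem~\ref{thm:main}\ref{main:a}).
\item If $\ell>k/2$, there need not be one (Proposition~\ref{prp:counter}).
\item For every $\ell$, there is one if we add a covering condition (Theorem~\ref{thm:main}\ref{main:a}).
This suffices for the threshold results in~\cite[Theorems~1.1--1.3]{LS25}.
\item For every $\ell$ and with no added condition, some $\ell$-cycle misses only a bounded number of vertices (Theorem~\ref{thm:main}\ref{main:b}).
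\end{itemize}

\subsection*{Organisation of the paper}

The precise statements appear in \S\ref{sec:framework}, along with a comparison of methods.
The covering condition and the counterexample are the subject of \S\ref{sec:barrier}.
In \S\ref{sec:main}, we deduce the main result from three lemmata, which are proved in \S\ref{sec:allocation} and \S\ref{sec:tiling-linking}.
Some remarks follow in \S\ref{sec:conclusion}.

\section{A framework for Hamiltonicity}\label{sec:framework}

Throughout, we fix $1\leq\ell<k$ such that $q=k-\ell$ does not divide $k$.
In particular, $q\geq2$, $k\geq3$ and $\ell\neq k/2$.

\subsection{Necessary and sufficient conditions}

A $k$-graph $R$ is \emph{$\ell$-connected} if every vertex is in an edge, and any two edges are joined by a sequence of edges in which consecutive members share at least $\ell$ vertices.
An \emph{$\ell$-component} is a maximal $\ell$-connected subgraph.
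A \emph{perfect fractional $\ell$-cycle tiling} of $R$ gives weights $\omega(\phi)\in[0,1]$ to the homomorphisms $\phi$ from $\ell$-cycles to $R$ so that $\sum_\phi\omega(\phi)|\phi^{-1}(v)|=1$ for every vertex $v$.
The next two notions are those of~\cite{LS25}.

\begin{definition}[Hamilton framework]
Let $\sP$ be a family of $s$-vertex $k$-graphs.
A \emph{Hamilton $\ell$-framework} for $\sP$ assigns to each $R\in\sP$ a spanning subgraph $F(R)$ such that
\begin{enumerate}[(F1)]
\item\label{F1} $F(R)$ is an $\ell$-component of $R$,
\item\label{F2} $F(R)$ has a perfect fractional $\ell$-cycle tiling, and
\item\label{F3} $F(H-x)\cup F(H-y)$ is $\ell$-connected whenever $H$ is an $(s+1)$-vertex $k$-graph with $H-x,\,H-y\in\sP$.
\end{enumerate}
\end{definition}

\begin{definition}[Robustness]
An $n$-vertex $k$-graph $G$ \emph{$s$-robustly satisfies} $\sP$ if every set of $2k$ vertices lies in at least $(1-1/s^2)\binom{n-2k}{s-2k}$ sets $S$ of size $s$ with $G[S]\in\sP$.
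\end{definition}

This definition presupposes $s\geq2k$, which we assume from now on.

An \emph{$\ell$-walk} in $R$ is a sequence of vertices $x_1\dots x_{tq+\ell}$ whose \emph{windows} $x_{iq+1}\dots x_{iq+k}$, for $0\leq i<t$, are edges.
It runs \emph{from} its first $\ell$ entries \emph{to} its last $\ell$ entries, and it is \emph{closed} if these two tuples agree.
If no vertex is repeated, we speak of an \emph{$\ell$-path}.
A \emph{port} of $R$ is an $\ell$-tuple of distinct vertices that lie in a common edge.
Thus $\ell$-walks correspond to walks in the \emph{port digraph}, which has an arc from $(x_1,\dots,x_\ell)$ to $(x_{q+1},\dots,x_k)$ for every ordered edge $(x_1,\dots,x_k)$.
In particular, they can be concatenated at a common port.

\begin{definition}[Covering]
A Hamilton $\ell$-framework $F$ is \emph{covering} if, for all $H$ and $x\neq y$ as in~\ref{F3}, some $\ell$-walk in $H$ between two ports of $F(H-x)$ contains $x$ exactly once.
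\end{definition}

This is an analogue of the covering condition for perfect tilings~\cite{Lan23}.

\begin{theorem}[Main result]\label{thm:main}
For every $s\geq2k$, there are $n_0$ and $M$ with the following property.
Let $F$ be a Hamilton $\ell$-framework for a family $\sP$ of $s$-vertex $k$-graphs.
Let $G$ be a $k$-graph that $s$-robustly satisfies $\sP$ and has $n\geq n_0$ vertices, where $k-\ell$ divides $n$.
\begin{enumerate}[\upshape(a)]
\item\label{main:a} If $\ell<k/2$, or if $F$ is covering, then $G$ has a Hamilton $\ell$-cycle.
\item\label{main:b} In every case, $G$ has an $\ell$-cycle on at least $n-M$ vertices.
\end{enumerate}
\end{theorem}

The first alternative in~\ref{main:a} is a special case of the second, by the next result.

\begin{proposition}\label{prp:automatic}
A Hamilton $\ell$-framework $F$ for $\sP$ is covering in each of the following cases:
\begin{enumerate}[\upshape(i)]
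\item\label{auto:i} $\ell<k/2$;
\item\label{auto:ii} for every $R\in\sP$, every set of $\ell$ vertices of $R$ lies in an edge of $F(R)$.
\end{enumerate}
\end{proposition}

The frameworks constructed in~\cite[\S3]{LS25} all have $F(R)=R$ and positive minimum $\ell$-degree, so they fall under~\ref{auto:ii}.
The deductions of \cite[Theorems~1.1--1.3]{LS25} therefore go through with Theorem~\ref{thm:main}.
In general, however, the extra assumption in~\ref{main:a} cannot be dropped.

\begin{proposition}[Covering barrier]\label{prp:counter}
Let $\ell>k/2$, and let $s$ be sufficiently large.
Then there is a family $\sP$ of $s$-vertex $k$-graphs with a Hamilton $\ell$-framework such that, for all large $n$, some $n$-vertex $k$-graph $s$-robustly satisfies $\sP$ and has no Hamilton $\ell$-cycle.
\end{proposition}

\subsection{Methodology}

The argument of~\cite{LS25} first strengthens the hypothesis by a Transition Lemma and a Booster Lemma.
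It then imports from~\cite{LS24a} a cover of \emph{all} vertices by overlapping blow-ups of two sizes with exceptional singleton clusters.
Letzter and Ranganathan~\cite{LR25} likewise work with a spanning chain of blow-ups.
Finally, a Hamilton path is built in each blow-up by rounding a fractional tiling and repairing the errors with reserved cycles.

We only cover \emph{most} vertices with disjoint blow-ups, called tiles.
We join consecutive tiles by paths of bounded length, called links, and then fill in each tile.
Three observations make this sufficient.
\begin{itemize}
\item The size of the tiles is fixed before the proportion of uncovered vertices.
So there are no more uncovered vertices than links, and the links can collect them.
\item A link can be made to take a multiple of $q$ vertices from every cluster.
So it may borrow vertices from other tiles without creating divisibility problems.
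\item Tiles are built on $(s+1)$-sets all of whose $s$-subsets satisfy $\sP$.
This gives enough room without any boosting, and filling a tile comes down to the identity~\eqref{eq:identity}.
\end{itemize}

Several ingredients are borrowed.
Almost perfect tilings with blow-ups are due to Lang~\cite{Lan23}, and our proof of Lemma~\ref{lem:tiling} follows the increment scheme of~\cite{ILMPS24}.
Its averaging step goes back to Daykin and H\"aggkvist~\cite{DH81} and to H\`an, Person and Schacht~\cite{HPS09}.
Avoiding overused tiles is a device from~\cite{LS24b}, and gaining room from vertex-deleted subgraphs is one from~\cite{LS25}.
Lemma~\ref{lem:walks} reproves a form of~\cite[Proposition~3.1]{KMO10} and of the lattice completeness in~\cite[\S5.1]{LS25}, a notion due to Keevash and Mycroft~\cite{KM15}.
A periodic sequence much like the one in its proof appears in~\cite[Lemma~3.1]{Sun26}.

\section{The covering barrier}\label{sec:barrier}

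\begin{proof}[Proof of Proposition~\ref{prp:automatic}]
Let $H$ and $x\neq y$ be as in~\ref{F3}.
Since $F(H-y)$ has an edge through $x$, there is a sequence of edges of $H$, with consecutive members sharing at least $\ell$ vertices, from $F(H-x)$ to an edge through $x$.
Let $f$ be its first edge through $x$, and let $e$ be the preceding one.
Then $e\in F(H-x)$ by~\ref{F1}.

In case~\ref{auto:i}, split $f$ into tuples $A$, $B$, $C$, where $A\subseteq e$ and $C\ni x$ both have length $\ell$.
The sequence $ABCBA$ is the required $\ell$-walk.
In case~\ref{auto:ii}, repeat an ordering of $f$ periodically in both directions, and keep only the windows that contain one fixed occurrence of $x$.
The resulting $\ell$-walk contains $x$ once.
Its end tuples avoid $x$, as they also belong to discarded windows, so they are ports of $F(H-x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:counter}]
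Take a vertex $u$, and split the other $n-1$ vertices as evenly as possible into $V_0,V_1,V_2$.
The edges of $G$ are
\begin{itemize}
\item all $k$-subsets of $V_0\cup V_1$ and all $k$-subsets of $V_0\cup V_2$, and
\item all sets made of $u$, $\ell$ vertices of $V_1$ and $q-1$ vertices of $V_2$.
\end{itemize}

\emph{There is no Hamilton $\ell$-cycle.}
Suppose otherwise, and cut the cycle into blocks of $q$ consecutive vertices so that each edge begins with a block.
Let $e$ be the first and $e'$ the last of the consecutive edges through $u$.
The first $\ell$ vertices of $e$ also lie in the preceding edge, which avoids $u$ and hence does not meet both $V_1$ and $V_2$.
As $e$ has only $q-1<\ell$ vertices in $V_2$, these $\ell$ vertices are all in $V_1$.
So the set $I$ of the last $q$ vertices of $e$ consists of $u$ and $q-1$ vertices of $V_2$.
By symmetry, the same holds for the set $I'$ of the first $q$ vertices of $e'$.

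Now $I'$ is a block, while $I$ is not, because $q\nmid k$.
Hence $I\cup I'$ has at least $q$ vertices in $V_2$.
Since both intervals contain $u$, their union lies in two consecutive blocks, and thus in an edge, because $k>2q$.
But no edge through $u$ has $q$ vertices in $V_2$.

\emph{The framework.}
Let $\sP$ consist of all $\ell$-connected $s$-vertex $k$-graphs with a perfect fractional matching, and put $F(R)=R$.
Then~\ref{F1} is trivial.
An $\ell$-cycle on $kq$ vertices can be wound $q$ times around any edge, which turns the matching into a tiling as in~\ref{F2}.
The matching has total weight $s/k>1$, so no vertex is in all edges.
In~\ref{F3}, the connected graphs $H-x$ and $H-y$ therefore share an edge.

\emph{Robustness.}
Suppose that an $s$-set $S$ has at least $2k$ vertices in each $V_i$.
The two cliques in $G[S]$ share an edge inside $V_0$, and every edge through $u$ shares $\ell$ vertices with an edge inside $V_1$.
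So $G[S]$ is $\ell$-connected.
If $u\in S$, give weight $1$ to an edge through $u$.
The remaining vertices split into a clique in $V_0\cup V_1$ and a clique in $V_2$, each of order at least $k$, and both have perfect fractional matchings.
Hence $G[S]\in\sP$.
Finally, a random $s$-set through $2k$ given vertices has fewer than $2k$ vertices in some $V_i$ with probability $e^{-\Omega(s)}$, which is less than $1/s^2$.
\end{proof}

The smallest instance is $(k,\ell)=(5,3)$.
The step of~\cite{LS25} that fails is Lemma~5.8, which routes a path through an exceptional vertex $x$.
The sequence $v_k\dots v_2\,x\,v_2\dots v_k$ used there may repeat a vertex within a window.

\section{Proof of the main result}\label{sec:main}

Let $G$ and $F$ be as in Theorem~\ref{thm:main}, and put $V=V(G)$ and $p=s+1$.
Let $Q$ be the family of $s$-sets $S$ with $G[S]\in\sP$, and abbreviate $F(G[S])$ to $F(S)$.
All lower bounds on $n$ will be independent of $G$, $\sP$ and $F$.

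\subsection{Preprocessing}

Since $2k\geq6$, robustness and averaging give the following.
\begin{equation}\label{eq:sample}
\parbox{0.86\textwidth}{If at most six distinct vertices are completed to an $s$-tuple by independent uniform choices from $V$, the result fails to be in $Q$ with probability at most $1/s^2+o(1)$.}
\end{equation}

We say that $T=(x_0,\dots,x_s)$ \emph{leads to} $Y=(y_1,\dots,y_s)$ if these $2s+1$ vertices are distinct and
\begin{equation}\label{eq:hybrid}
\{y_1,\dots,y_i,x_{i+1},\dots,x_s\}\in Q\qquad\text{for all }1\leq i\leq s.
\end{equation}
Call $T$ \emph{good} if it leads to at least $\frac23n^s$ tuples $Y$ and all its $s$-subsets are in $Q$.
For good $T$, let
\[
R(T)=F(T-x_0)\cup\dots\cup F(T-x_s).
\]
By \ref{F1}--\ref{F3}, this $k$-graph is $\ell$-connected, and deleting any one vertex leaves a $k$-graph with a perfect fractional $\ell$-cycle tiling.
We call $k$-graphs with these two properties \emph{flexible}.

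\begin{lemma}[Good tuples]\label{lem:good}
For large $n$, any six distinct vertices are the first six entries of at least $(1-5/p)n^{p-6}$ good tuples.
\end{lemma}

\begin{proof}
Choose the other entries of $T$ and all entries of $Y$ at random.
By~\eqref{eq:sample}, $T$ fails to lead to $Y$ with probability at most $1/s+o(1)$.
By Markov's inequality and~\eqref{eq:sample} again, $T$ fails to be good with probability at most $3/s+(s+1)/s^2+o(1)$.
This is less than $5/(s+1)$, as $s\geq6$.
\end{proof}

\subsection{Covering with blow-ups}

A \emph{box} is a tuple $\cX=(X_0,\dots,X_s)$ of disjoint non-empty subsets of $V$, its \emph{clusters}.
It is an \emph{$m$-box} if all clusters have size $m$.
We write $\prod\cX=X_0\times\dots\times X_s$.
A box $\cX$ is a \emph{tile} if all $T=(x_0,\dots,x_s)\in\prod\cX$ are good and $R(T)$ is always the same $k$-graph $R$ once each $x_i$ is identified with $i$.
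We call $R$ the \emph{reduced graph} of $\cX$, and note that $G$ contains the complete blow-up of $R$ on these clusters.
A \emph{port of $\cX$} is an $\ell$-tuple of vertices whose cluster indices form a port of $R$.
Shrinking the clusters of a tile gives a tile with the same reduced graph.

\begin{lemma}[Tiling]\label{lem:tiling}
Let $m\in\mathbb N$ and $0<\eta<1$.
For large $n$, all but at most $\eta n$ vertices of $G$ can be covered by disjoint $m$-tiles.
\end{lemma}

\begin{lemma}[Linking]\label{lem:link}
There are $L$ and $M$, depending only on $k$ and $s$, such that the following holds for large $n$.
Let $\cX$ and $\cX'$ be disjoint tiles whose clusters have size at least $M$.
Let $\cZ$ be a family of disjoint sets of size at least $M$ that cover all but at most $n/(50s)$ vertices.
Let $U_0\subseteq V$ be disjoint from both tiles and from $\bigcup\cZ$, and suppose that
\begin{enumerate}[\upshape(i)]
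\item\label{link:i} $U_0=\emptyset$, or $F$ is covering and $|U_0|=q$; or
\item\label{link:ii} $|U_0|\geq M$.
\end{enumerate}
Then $G$ has an $\ell$-path on at most $L$ vertices from a port of $\cX$ to a port of $\cX'$, which contains $U_0$ in case~\ref{link:i} and meets $U_0$ in case~\ref{link:ii}.
Moreover, its vertices after the first $\ell$ split into $q$-sets, each lying within $U_0$, a cluster of $\cX$ or $\cX'$, or a member of $\cZ$.
\end{lemma}

Case~\ref{link:ii} is needed only for Theorem~\ref{thm:main}\ref{main:b}.

\subsection{Allocation}

The \emph{load} of an $\ell$-walk in $R$ is the vector in $\mathbb Z^{V(R)}$ that counts how often each vertex occurs after the first $\ell$ entries.
Loads add up under concatenation.
We write $|\bb|$ for the sum of the entries of a vector $\bb$, so $q$ divides $|\bw|$ for every load $\bw$.
Let $\one$ be the all-ones vector and $\one_x$ the unit vector at $x$.

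\begin{lemma}[Allocation]\label{lem:allocation}
Let $A$ and $B$ be ports of an $\ell$-connected $k$-graph $R$, and let $\bb\in\mathbb Z^{V(R)}$ be such that $q$ divides $|\bb|$.
\begin{enumerate}[\upshape(a)]
\item\label{all:a} Some $\ell$-walk from $A$ to $B$ visits every vertex and has load congruent to $\bb$ modulo $q$.
\item\label{all:b} If $R$ is flexible, there is $m_0\geq1$ such that, for every positive multiple $m$ of $m_0$, some $\ell$-walk from $A$ to $B$ has load $m\one+\bb$.
\end{enumerate}
\end{lemma}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part~\ref{main:a}, we may assume that $F$ is covering, by Proposition~\ref{prp:automatic}.
Take $L$ and $M$ from Lemma~\ref{lem:link}, and put $C=(100s+3)L$.
Choose a multiple $m\geq C+M$ of $q$ for which the conclusion of Lemma~\ref{lem:allocation}\ref{all:b} holds for all flexible $R$ on $\{0,\dots,s\}$, all ports, and all admissible $\bb$ with entries in $[-C,0]$.
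This is possible, as there are finitely many such choices.

Lemma~\ref{lem:tiling} with $\eta=1/(2pm)$ gives disjoint $m$-tiles $\cX_1,\dots,\cX_t$, which we index cyclically.
The set $U$ of uncovered vertices satisfies $|U|\leq n/(2pm)\leq t$, and $q$ divides $|U|$.

\emph{Linking the tiles.}
For $i=1,\dots,t$ in turn, we find an $\ell$-path $L_i$ on at most $L$ vertices from a port $B_i$ of $\cX_i$ to a port $A_{i+1}$ of $\cX_{i+1}$.
Call a vertex \emph{free} if it is on no earlier link, and call a tile \emph{worn} if more than $100sL$ of its vertices are not free.
We obtain $L_i$ by applying Lemma~\ref{lem:link} to the free parts of $\cX_i$ and $\cX_{i+1}$, where $\cZ$ consists of the free parts of the clusters of all unworn tiles.
For part~\ref{main:a}, let $U_0$ consist of $q$ free vertices of $U$.
For part~\ref{main:b}, let it consist of all free vertices of $U$, provided there are at least $M$.
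When this is no longer possible, take $U_0=\emptyset$.

Let us check the assumptions of the lemma.
A worn tile can be used again only by the two links that start or end in it.
So no tile ever loses more than $100sL+3L=C$ vertices, and every cluster keeps at least $M$ free vertices.
The earlier links have at most $tL$ vertices in total, so at most $t/(100s)$ tiles are worn.
As $t\leq n/(pm)$ and $m\geq200L$, the number of vertices outside $\bigcup\cZ$ is at most
\[
\frac{n}{100s}+tL+|U|\leq\frac{n}{50s}.
\]
Thus the disjoint links $L_1,\dots,L_t$ exist.
Since $|U|\leq t$, they cover all of $U$ in part~\ref{main:a}, and all but fewer than $M$ vertices of $U$ in part~\ref{main:b}.

\emph{Filling the tiles.}
Let $D_i$ consist of $B_i$ and the vertices of $\cX_i$ that are on no link.
Each $L_j-B_j$ has a multiple of $q$ vertices in every cluster.
So the numbers of vertices of $D_i$ in the clusters of $\cX_i$ form a vector $m\one+\bb$, where the entries of $\bb$ lie in $[-C,0]$ and are divisible by $q$.
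By the choice of $m$, the reduced graph of $\cX_i$ has an $\ell$-walk with this load from the indices of $A_i$ to the indices of $B_i$.
Replace its first $\ell$ entries by $A_i$ and its last $\ell$ entries by $B_i$.
Replace each other entry by a new vertex of $D_i\setminus B_i$ from the corresponding cluster.
This gives an $\ell$-path $P_i$ from $A_i$ to $B_i$ with vertex set $A_i\cup D_i$.

The concatenation of $P_1,L_1,P_2,L_2,\dots,P_t,L_t$ is an $\ell$-cycle that covers all tiles and all links.
\end{proof}

\section{Allocation}\label{sec:allocation}

\subsection{Connectivity and lattice completeness}

\begin{lemma}\label{lem:walks}
Let $R$ be an $\ell$-connected $k$-graph.
Then there is an $\ell$-walk from any port to any other, and the loads of closed $\ell$-walks generate the group of all $\bb\in\mathbb Z^{V(R)}$ with $q$ dividing $|\bb|$.
\end{lemma}

\begin{proof}
Write the vertices of an edge $e$ around a circle with $k$ places, and read them off once.
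Continue round the circle $q$ places at a time, each time permuting the contents of these $q$ places as we please before reading them.
Every window of the resulting sequence is an ordering of $e$.
In any $k$ consecutive steps, the permuted arcs start at every $\gcd(k,q)$th place.
Since $\gcd(k,q)<q$, any two neighbouring places lie in one of these arcs.
So we can perform any transposition of neighbours in $k$ steps, and reach any arrangement in exactly $t$ steps whenever $t\geq k^3$.
Hence any two ports in $e$, distinct or not, are joined by an $\ell$-walk with exactly $t$ windows.
Edges that share $\ell$ vertices share a port, so the first claim follows.

Let $\Lambda$ be the group generated by the loads of closed walks.
Taking $t=k^3$ and $t=k^3+1$ shows that $\Lambda$ contains a vector with sum $q$.
It remains to show that $\one_x-\one_y\in\Lambda$ for all vertices $x\neq y$.
By connectivity, we may assume that they lie in a common edge $e$.

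Write $k=aq+r$ with $0<r<q$.
Split $e$ into tuples $I_0,\dots,I_a$ of length $r$ and $J_0,\dots,J_{a-1}$ of length $q-r$, with $y\in I_0$ and $x\in J_0$.
Consider the sequence
\[
I_0J_0\;I_1J_1\;I_2J_2\dots,
\]
where the indices of $I$ are taken modulo $a+1$ and those of $J$ modulo $a$.
Each window consists of $a+1$ consecutive tuples $I_i$ and $a$ consecutive tuples $J_i$, so it is an ordering of $e$.
The first $a(a+1)$ windows form a closed walk with load $a$ at $y$ and $a+1$ at $x$.
Exchanging $x$ and $y$ gives another closed walk, and the two loads differ by $\one_x-\one_y$.
\end{proof}

\subsection{Walks with prescribed load}

\begin{proof}[Proof of Lemma~\ref{lem:allocation}]
Let $\Sigma$ be the set of finite sums of loads of closed walks.
By Lemma~\ref{lem:walks}, some walk from $A$ to $B$ passes through every port.
Let $\bw_0$ be its load.
Any closed walk can be spliced into it, so every vector of $\bw_0+\Sigma$ is the load of a walk from $A$ to $B$ that visits all vertices.
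By Lemma~\ref{lem:walks} again,
\[
\bb=\bw_0+\bw'-\bw\qquad\text{for some }\bw,\bw'\in\Sigma,
\]
and we may assume that $\bw\neq0$.
The load $\bw_0+\bw'+(q-1)\bw$ proves~\ref{all:a}.

For~\ref{all:b}, it suffices to show that $m\one-\bw\in\Sigma$.
A perfect fractional $\ell$-cycle tiling of $R-x$ expresses $\one-\one_x$ as a non-negative combination of loads of closed walks.
Closed walks decompose into directed cycles of the port digraph, of which there are finitely many.
So we may take the combination to be finite, and then rational.
Hence there is $N\geq1$ with $N(\one-\one_x)\in\Sigma$ for all $x$.
Put $m_0=N|\bw|$.
For $m=jm_0$ with $j\geq1$, we have
\begin{equation}\label{eq:identity}
m\one-\bw=(jN-1)\bw+\sum_{x\in V(R)}j\,\bw(x)\cdot N(\one-\one_x)\in\Sigma,
\end{equation}
as required.
\end{proof}

\section{Tiling and linking}\label{sec:tiling-linking}

Erd\H{o}s~\cite{Erd64} proved that every sufficiently large $h$-graph of fixed positive density contains a complete $h$-partite $h$-graph with parts of any prescribed size.
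We use the following form.

\begin{theorem}[Erd\H{o}s]\label{thm:erdos}
For all $h,c,m\in\mathbb N$ and $\eps>0$, there is $M$ with the following property.
Let $X_1,\dots,X_h$ be finite sets of size at least $M$.
Suppose that at least an $\eps$-fraction of the tuples in $X_1\times\dots\times X_h$ are coloured, each with one of $c$ colours.
Then there are $m$-sets $X_i'\subseteq X_i$ such that all tuples in $X_1'\times\dots\times X_h'$ receive the same colour.
\end{theorem}

To obtain this form, keep the most frequent colour, pass to $M$-subsets on which its density does not drop, and treat these subsets as disjoint.

\subsection{Tiling}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Let $f(m)$ be the largest number of vertices covered by disjoint $m$-tiles.
Put $\beta=1/(8p^2)$ and $\gamma=\beta\eta/(100p^2)$.
We show that for every $m$ there is $m'$ such that, for large $n$,
\begin{equation}\label{eq:increment}
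f(m)\geq\min\{(1-\eta)n,\ f(m')+\gamma n\}.
\end{equation}
Applying this $\lceil1/\gamma\rceil$ times proves the lemma.

Let $m'$ be a large multiple of $m/\beta$, and take disjoint $m'$-tiles covering $f(m')$ vertices.
These can be cut into $m$-tiles, so we may assume that more than $\eta n$ vertices are uncovered.
Arrange all but fewer than $pm'$ of the uncovered vertices into disjoint $m'$-boxes, called \emph{spare}.
We now have a family of disjoint boxes, each an old tile or spare, that covers all but $O(1)$ vertices.

Let $g=\lfloor\eta n/(30p^3m')\rfloor$, and fix $6g$ spare boxes.
We form $g$ arrays of $p\times p$ clusters, whose rows are distinct boxes of our family.
The first six rows of the arrays are the fixed spare boxes.
The other $(p-6)g$ rows are drawn uniformly at random from all remaining boxes.
Each row lists its clusters in uniformly random order.
Each column is then an $m'$-box, and we call it \emph{dense} if at least a $1/(4p)$-fraction of the tuples in its product are good.

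Consider a uniformly random tuple from the product of a given column.
Conditionally on its first six entries, the rest is uniform among the $(p-6)$-tuples whose entries lie in distinct boxes other than the fixed ones.
The fixed boxes have at most $n/(5p^2)$ vertices, so these tuples make up at least a $(1-1/(4p))$-fraction of $V^{p-6}$.
By Lemma~\ref{lem:good}, our tuple is good with probability at least $1-5/p-1/(4p)$.
So the column is dense with probability at least $1-5/p-1/(2p)$.
Fix an outcome with at least $(p-11/2)g$ dense columns.

From each dense column, greedily remove $m$-tiles until exactly $\beta m'$ vertices of each cluster are used.
This is possible by Theorem~\ref{thm:erdos} with the colouring $T\mapsto R(T)$, because at most a $p\beta=1/(8p)$-fraction of the tuples of the column is ever destroyed.
At most $(p-6)g$ old tiles occur as rows.
From each of their clusters, delete exactly $\beta m'$ vertices, including those just used.
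Then cut what remains of all old tiles into $m$-tiles.
Altogether,
\[
f(m)-f(m')\geq\big((p-11/2)-(p-6)\big)\,g\,p\beta m'\geq\gamma n,
\]
which proves~\eqref{eq:increment}.
\end{proof}

\subsection{Linking}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
We begin with case~\ref{link:i}.
For $T\in\prod\cX$, $T'\in\prod\cX'$ and $Y=(y_1,\dots,y_s)\in V^s$, call $(T,T',Y)$ \emph{suitable} if
\begin{itemize}
\item both $T$ and $T'$ lead to $Y$,
\item all entries of $Y$ lie in $\bigcup\cZ$, and
\item $\{y_1,\dots,y_{s-1},u\}\in Q$ for every $u\in U_0$.
\end{itemize}
Since $T$ and $T'$ are good, \eqref{eq:sample} shows that a random $Y$ has these properties with probability at least $1/3-1/50-q/s^2-o(1)\geq1/5$.
Here we used $q/s^2\leq1/(2s)\leq1/12$.
By averaging, there are $Z_1,\dots,Z_s\in\cZ$, not necessarily distinct, such that at least a fifth of the tuples in
\[
\Pi=\prod\cX\times\prod\cX'\times Z_1\times\dots\times Z_s
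\]
are suitable.

Consider one suitable tuple.
Let $K$ be the union of $R(T)$, $R(T')$ and the graphs $F(S)$, where $S$ ranges over the sets in~\eqref{eq:hybrid} for both $T$ and $T'$.
By~\ref{F3}, $K$ is an $\ell$-connected $k$-graph on $T\cup T'\cup Y$, and it contains $F(Y)$.
For each $u\in U_0$, apply the covering condition with $H=G[Y\cup\{u\}]$, $x=u$ and $y=y_s$.
This gives a walk in $H$ between two ports of $K$ that contains $u$ exactly once.
Starting at a port of $R(T)$, join these walks within $K$ by Lemma~\ref{lem:walks}.
As $q$ divides $|U_0|$, the total load so far on $V(K)$ is divisible by $q$.
By Lemma~\ref{lem:allocation}\ref{all:a}, we can therefore continue within $K$ to a port of $R(T')$ so that the whole walk $W$ has load divisible by $q$ at every vertex of $K$.

All of this takes place on at most $3s+2+q$ vertices, so there are only finitely many configurations up to isomorphism.
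Hence we can choose $W$ with at most $L$ entries, where $L$ depends only on $k$ and $s$.
Colour $(T,T',Y)$ by the \emph{pattern} of $W$, in which each vertex of $K$ is replaced by its position in the tuple and the vertices of $U_0$ are kept.
The number of colours is bounded in terms of $k$ and $s$.
For large enough $M$, Theorem~\ref{thm:erdos} gives $L$-subsets of the factors of $\Pi$ whose product consists of suitable tuples with one and the same pattern.
These subsets are disjoint, since suitable tuples have distinct entries.

In this pattern, replace every occurrence of a position by a new vertex of the corresponding subset.
The positions within a window are distinct, so the vertices chosen for them extend to a tuple of the product.
Hence every window is an edge of $G$.
We obtain an $\ell$-path from a port of $\cX$ to a port of $\cX'$ that contains $U_0$.
After its first $\ell$ vertices, it takes a multiple of $q$ vertices from each subset, as required.

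In case~\ref{link:ii}, treat $u\in U_0$ as one more coordinate of the tuple, and require $\{y_1,\dots,y_{s-1},u\}\in Q$ only for this $u$.
The same density estimate holds.
Add $F(\{y_1,\dots,y_{s-1},u\})$ to $K$, which stays $\ell$-connected by~\ref{F3}.
Lemma~\ref{lem:allocation}\ref{all:a} with $\bb=0$ gives a walk $W$ in $K$ from a port of $R(T)$ to a port of $R(T')$ that visits $u$ and has all loads divisible by $q$.
The last two paragraphs now apply with $U_0$ as an additional factor of $\Pi$, and with $u$ also replaced by its position.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Robustness entered the proof only through~\eqref{eq:sample}.
So Theorem~\ref{thm:main} remains true if it is required for sets of six vertices in place of $2k$.

We have not treated the results of~\cite{LS25} on Hamilton connectedness, nor the counting and random versions derived from them.
We also leave open whether \cite[Corollary~2.7]{LS25} holds when $d<\ell$ and $\ell>k/2$.
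It would be enough to show that a minimum $d$-degree condition which guarantees a Hamilton $\ell$-framework asymptotically guarantees a covering one.

\end{document}
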